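\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Hess}{D^2_{\C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dd}{i\partial\bar\partial}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Liouville theorem\\
for periodic complex Monge--Amp\`ere measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider continuous plurisubharmonic functions on $\C^n$ with positive two-sided quadratic growth and periodic complex Monge--Amp\`ere measure. Hu and Tu~\cite{HT} proved that such a function is a quadratic polynomial plus a H\"older continuous periodic function, provided that the measure has local H\"older continuous subsolutions. We give a short proof of their theorem under the same hypotheses. Using comparison and compactness, we show directly that $u(\cdot+e)-u$ is affine for every period $e$. The argument needs no rate of homogenization, no mixed energy estimates, and no asymptotic expansion of the solution.
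\end{abstract}

\section{Introduction and main result}

\subsection{The problem and earlier work}

By the theorem of J\"orgens, Calabi, and Pogorelov~\cite{Jorgens,Calabi,Pogorelov}, the only entire convex solutions of $\det D^2u=1$ are quadratic polynomials. The complex equation $\det(u_{j\bar k})=1$ has many other entire solutions, and rigidity requires a condition at infinity. Riebesehl and Schulz~\cite{RS} treated solutions with bounded complex Hessian, Wang~\cite{Wang2013} those asymptotic to a given quadratic solution, and Li and Sheng~\cite{LiSheng} those of quadratic growth whose K\"ahler metric is complete. Chu and Liu~\cite{ChuLiu} and Hu and Sheng~\cite{HuSheng} recently showed that two-sided quadratic growth suffices. The latter work covers weak solutions and, in its current version, assumes only the lower bound.

For periodic equations, polynomials have to be corrected by periodic functions. Liouville theorems of this kind are due to Avellaneda and Lin~\cite{AL} for linear equations and to Moser and Struwe~\cite{MS} for quasilinear ones. For the real Monge--Amp\`ere equation, Caffarelli and Li~\cite{CL} treated positive H\"older continuous periodic densities, and Jin, Li, Tran, and Tu~\cite{JLT} treated general periodic measures.

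The complex case was settled by Hu and Tu~\cite{HT}, who construct the decomposition one term at a time. They find the quadratic term from quantitative homogenization, small perturbation regularity, and an iteration. They then obtain the linear term and a logarithmic bound in mean for the remainder from mixed energy estimates and renormalized singular integrals. Finally, they remove the remainder by a weak Harnack inequality, a chain argument, and an oscillation estimate. We replace these three stages by one harmonic approximation statement.

\subsection{Main result}

For a locally bounded plurisubharmonic (psh) function $v$, let
\[
 \MA(v)=\frac{(\dd v)^n}{2^nn!}
\]
be its Bedford--Taylor measure. When $v$ is smooth this is $\det(\Hess v)\,dV$, where $\Hess v=(v_{z_j\bar z_k})$. Fix a lattice $\Gamma\subset\C^n$ of rank $2n$ and a half-open fundamental cell $\mathcal F$. For a $\Gamma$-periodic measure $\mu$, put $\bar\mu=\mu(\mathcal F)/|\mathcal F|$. The hypothesis on $\mu$ is
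\begin{equation*}\tag{H}\label{H}
 \begin{gathered}
 \text{each point of }\C^n\text{ has a neighborhood on which }\mu\le\MA(v)\\
 \text{for some H\"older continuous psh function }v.
 \end{gathered}
\end{equation*}

\begin{theorem}[Hu--Tu {\cite[Theorem~1.1]{HT}}]\label{thm:main}
Suppose that $u$ is continuous and psh on $\C^n$, that $\mu=\MA(u)$ is $\Gamma$-periodic and satisfies~\eqref{H}, and that
\begin{equation}\label{eq:growth}
 m|z|^2-C_0\le u(z)\le M|z|^2+C_0\qquad(z\in\C^n)
\end{equation}
with $m,M>0$ and $C_0\ge0$. Then $u$ can be written in exactly one way as
\[
 u=Q+\ell+\phi,
\]
with $Q$ a homogeneous real quadratic polynomial, $\ell$ a real affine function, and $\phi$ a H\"older continuous $\Gamma$-periodic function with $\int_{\mathcal F}\phi\,dV=0$. The quadratic part satisfies
\begin{equation}\label{eq:Q}
 m|z|^2\le Q(z)\le M|z|^2,\qquad \Hess Q>0,\qquad \det\Hess Q=\bar\mu.
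\end{equation}
\end{theorem}

Only the proof is new. It quotes no result from~\cite{HT}, and it does not assume the constant-density theorems of~\cite{ChuLiu,HuSheng}. The published results that it uses are stated in Section~\ref{sec:prelim}. Being qualitative, it does not recover the homogenization rates that are also proved in~\cite{HT}.

\subsection{Outline of the proof}

Our barrier throughout is the function $h_E$ that vanishes on the boundary of a ball and whose Monge--Amp\`ere measure is the restriction of $\mu$ to a subset $E$. Section~\ref{sec:basic} establishes two properties of $h_E$ on large balls. It is small when $E$ carries a small fraction of the mass, and its mean exceeds that of the homogenized solution by a definite amount when $E$ carries at most half of the mass.

In Section~\ref{sec:blowdown}, the first property gives a comparison principle on $\C^n$: a subsolution that exceeds $u$ only on a set of small density does not exceed $u$ anywhere. Applied to ball averages, this principle and a variant show that the blow-downs of $u$ are precompact and that their limits are quadratic. We do not need the limit to be unique.

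In Section~\ref{sec:rigidity}, we consider two solutions close to the same quadratic polynomial and divide their difference by its size, however small that is. Concavity of the equation makes the upper limit of these quotients subharmonic and the lower limit superharmonic. The second property of $h_E$ forces the two limits to agree. It follows that $u(\cdot+e)-u$ is affine for each $e\in\Gamma$, and the theorem reduces to linear algebra.

Several ideas come from earlier work. Auxiliary Monge--Amp\`ere solutions serve as barriers in~\cite{BD,GPT}, among other places. The weight in Lemma~\ref{lem:density} is that of~\cite[Appendix~A]{HT}; see also~\cite{HuSheng}, and~\cite[Section~3]{ChuLiu} for a related use of minorants of linear growth. Hu and Tu~\cite[Lemma~6.2]{HT}, adapting~\cite{JLT}, already use Dinew's inequality to handle differences of solutions of arbitrary size. Lattice differences are used in~\cite{MS,CL}. Section~\ref{sec:rigidity} follows the compactness method of Avellaneda and Lin~\cite{AL2}, with the relaxed limits of Barles and Perthame~\cite{BP} and the perturbed test functions of Evans~\cite{Evans}.

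\section{Preliminaries}\label{sec:prelim}

Write $\PP(\Omega)=\PSH(\Omega)\cap C(\overline\Omega)$ and $\rho(z)=1+|z|^2$. We begin with two general facts about bounded psh functions $a,b$ on a bounded open set $\Omega$.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} (Bedford--Taylor~\cite{BT76,BT}.) If $\liminf(a-b)\ge0$ at $\partial\Omega$, then $\int_{\{a<b\}}\MA(b)\le\int_{\{a<b\}}\MA(a)$. If also $\MA(a)\le\MA(b)$, then $a\ge b$. Mixed Monge--Amp\`ere measures are weakly continuous under locally uniform convergence. Their masses on compact sets are bounded in terms of the sup norms of the potentials (the Chern--Levine--Nirenberg inequality).

\item\label{F2} (Dinew~\cite[Theorem~1.3]{Dinew}.) Let $\nu$ be a positive measure vanishing on pluripolar sets, and let $s,t\ge0$. If $\MA(a)\ge s^n\nu$ and $\MA(b)\ge t^n\nu$, then $\MA(a+b)\ge(s+t)^n\nu$. In particular, $\nu$ may be the Monge--Amp\`ere measure of any bounded psh function.
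\end{enumerate}

From now on $u$ and $\mu$ are as in Theorem~\ref{thm:main}. If $\mu$ were zero, comparison with a constant on $B_R$ would give $u(0)\ge mR^2-C_0$ for all $R$. So $\bar\mu>0$, and after multiplying $u$ by a constant we may assume that $\bar\mu=1$. Set
\[
 u_R(z)=R^{-2}u(Rz),\qquad \mu_R(E)=R^{-2n}\mu(RE),\qquad \mu_\infty=dV.
\]
Then $\MA(u_R)=\mu_R$, and $\mu_R\to dV$ weakly as $R\to\infty$. We need three more facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*,start=3]
\item\label{F3} (Demailly et al.~\cite[Theorem~4.3]{DDGHKZ}, applied on $\C^n/\Gamma$.) For each real quadratic polynomial $P$ with $\Hess P>0$, there is a H\"older continuous periodic function $\phi_P$ such that $P+\phi_P$ is psh and $\MA(P+\phi_P)=(\det\Hess P)\mu$. Consequently $\Psi_{P,R}=P+R^{-2}\phi_P(R\,\cdot)$ is psh, and
\[
 \MA(\Psi_{P,R})=(\det\Hess P)\mu_R,\qquad |\Psi_{P,R}-P|\le C_PR^{-2}.
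\]

\item\label{F4} (Nguyen~\cite[Theorem~A and Proposition~3.1]{Nguyen}.) Let $\psi\in\PP(B_1)$ be H\"older continuous on $\overline{B_1}$. Every positive measure $\sigma\le\MA(\psi)$ on $B_1$ equals $\MA(h)$ for a unique $h\in\PP(B_1)$ vanishing on $\partial B_1$. Moreover, there is a constant $C_\psi$ such that, for Borel sets $E\subset B_1$,
\[
 \MA(\psi)(E)\le C_\psi\Cp(E)^2,
\]
where $\Cp(E)=\sup\{\MA(w)(E):w\in\PSH(B_1),\ -1\le w\le0\}$. In~\cite{Nguyen} the function $\psi$ vanishes on the boundary. This is arranged by adding a H\"older continuous psh function with boundary values $-\psi$, which exists by~\cite{BT76}.

\item\label{F5} (Compare Riebesehl--Schulz~\cite{RS}.) If $U\in\PP(\C^n)$ satisfies $\MA(U)=dV$, $|U|\le C\rho$, and $\Delta U\le C$, then $U$ is a quadratic polynomial. Indeed, $U\in W^{2,p}_{\rm loc}$ for all finite $p$, so $U$ is smooth by B{\l}ocki--Dinew~\cite{BD} (by Weyl's lemma if $n=1$). The Evans--Krylov estimate for solutions with bounded Laplacian~\cite[Theorem~1.1]{Wang2012} bounds $s^{-2}U(s\,\cdot)$ in $C^{2,\beta}(B_{1/2})$ uniformly in $s\ge1$. Hence $[D^2U]_{C^{0,\beta}(B_{s/2})}\le Cs^{-\beta}\to0$.
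\end{enumerate}

Finally, $a^t(z)$ denotes the average of $a$ over $B_t(z)$. If $a$ is psh, then $a^t$ is psh and $a^t\ge a$. For fixed $t$, the averages of a locally bounded family are locally equi-Lipschitz. By the Arzel\`a--Ascoli theorem, a locally bounded sequence of continuous psh functions $a_k$ therefore has a locally uniformly convergent subsequence as soon as
\begin{equation}\label{eq:AA}
 \lim_{t\to0}\,\limsup_{k\to\infty}\,\sup_K\,(a_k^t-a_k)=0
 \qquad\text{for every compact set }K.
\end{equation}

\section{Basic estimates on balls}\label{sec:basic}

In this section $B=B_r(x)$, and $R\in[1,\infty]$ satisfies $rR\ge1$. Constants may depend on $n$ and $\mu$. The substitution $a\mapsto r^{-2}a(x+r\,\cdot)$ replaces $B$ by $B_1$ and $\mu_R$ by
\begin{equation}\label{eq:nu}
 \nu=\MA(\psi),\qquad \psi(z)=|z|^2+(rR)^{-2}\phi_{|z|^2}(Rx+rRz),
\end{equation}
where $\psi=|z|^2$ if $R=\infty$. For some $\alpha>0$, these functions $\psi$ form a bounded subset of $C^{0,\alpha}(\overline{B_1})$. By~\ref{F4}, each Borel set $E\subset B$ determines a function $h_E\in\PP(B)$ with
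\[
 \MA(h_E)=\mathbf 1_E\,\mu_R\quad\text{in }B,\qquad h_E=0\quad\text{on }\partial B.
\]
The first lemma is Ko{\l}odziej's $L^\infty$ estimate~\cite{Kol}. We include the proof to show that the constant is uniform.

\begin{lemma}\label{lem:small}
We have $-Cr\,\mu_R(E)^{1/(2n)}\le h_E\le0$, with $C$ independent of $B$, $R$, and $E$.
\end{lemma}

\begin{proof}
Rescale to the unit ball. The best constants $C_\psi$ in~\ref{F4} are bounded over the family~\eqref{eq:nu}. Otherwise, choose $\psi_j$ in this family with $C_{\psi_j}\ge3^{nj}$. The function $\tilde\psi=\sum_j2^{-j}\psi_j$ is psh and H\"older continuous, and $\MA(\tilde\psi)\ge2^{-nj}\MA(\psi_j)$. This gives $C_{\tilde\psi}\ge(3/2)^{nj}$ for all $j$, which is absurd.

Let $F(s)=\nu(E\cap\{h_E<-s\})$ and $F_0=\nu(E)$; we may assume $F_0>0$. Applying~\ref{F1} to $h_E$ and $tw-s$, for psh $w$ with $-1\le w\le0$, gives $t^n\Cp\{h_E<-s-t\}\le F(s)$. Thus
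\[
 F(s+t)\le Ct^{-2n}F(s)^2\qquad(s\ge0,\ t>0).
\]
With $t_j=(2^{1-j}CF_0)^{1/(2n)}$, induction yields $F(t_0+\dots+t_{j-1})\le2^{-j}F_0$. Hence $F(s)=0$ for $s=\sum_jt_j=C'F_0^{1/(2n)}$. Since $\MA(h_E)$ vanishes on the open set $\{h_E<-s\}$, comparison with the constant $-s$ shows that this set is empty.
\end{proof}

The next lemma uses a simple case of the integration by parts in~\cite[Lemma~3.2]{HT}.

\begin{lemma}\label{lem:average}
If $a\in\PP(B)$, $0<\tau<1$, and $0<t<(1-\tau)r/2$, then
\[
 \int_{B_{\tau r}(x)}(a^t-a)\,d\mu_R\le C_\tau\,r^{2n-2}(t^2+R^{-2})\sup_B|a|.
\]
\end{lemma}

\begin{proof}
We may assume that $B=B_1$ and $0\le a\le1$, and that the measure is $\nu=\MA(\psi)$ with $\bigl|\psi-|z|^2\bigr|\le CR^{-2}$. Choose $0\le\chi\in C_c^\infty(B_{(1+\tau)/2})$ equal to one on $B_\tau$. First,
\[
 \int\chi\,(a^t-a)\,dV=\int a\,(\chi^t-\chi)\,dV\le Ct^2.
\]
Next, let $b$ be either $a$ or $a^t$, and put $T=(2^nn!)^{-1}\sum_{j=0}^{n-1}(\dd\psi)^j\wedge(\dd|z|^2)^{n-1-j}$. The function $\chi$ is a difference of two nonnegative smooth psh functions. For each such function $p$ we have $2pb=(p+b)^2-(p^2+b^2)$. So $\chi b$ is a difference of two continuous psh functions bounded by $C_\tau$. Integration by parts and the Chern--Levine--Nirenberg inequality give
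\[
 \left|\int\chi b\,(d\nu-dV)\right|
 =\left|\int(\psi-|z|^2)\,\dd(\chi b)\wedge T\right|\le CR^{-2}.
\]
The lemma follows because $a^t-a\ge0$.
\end{proof}

The last lemma takes the place of~\cite[Lemma~6.1]{HT}. Its compactness part is the usual comparison of a solution with its averages, as in~\cite{GKZ}.

\begin{lemma}\label{lem:gain}
There is $c=c(n)>0$ with the following property. Fix $B=B_r(x)$ and put $q=|z-x|^2-r^2$. Let $R_k\to\infty$, and let $E_k\subset B$ be Borel sets with $\mu_{R_k}(E_k)\le\frac12\mu_{R_k}(B)$. Let $h_k=h_{E_k}$ be formed with the measure $\mu_{R_k}$. Then a subsequence of $h_k$ converges locally uniformly in $B$ to a function $h$ with
\begin{equation}\label{eq:gain}
 \frac1{|B|}\int_B(h-q)\,dV\ge cr^2.
\end{equation}
\end{lemma}

\begin{proof}
Comparison with $\Psi_{q,R_k}$ gives $q-CR_k^{-2}\le h_k\le0$. Fix a small $\eps>0$ and let $B'=\{q<-\eps/2\}$. For large $k$ and small $t$, we have $h_k^t-h_k\le-h_k\le\eps$ on $\partial B'$. By Lemma~\ref{lem:average}, the open set $\Omega=B'\cap\{h_k^t-h_k>\eps\}$ satisfies $\mu_{R_k}(\Omega)\le C_{\eps,r}(t^2+R_k^{-2})$. In $\Omega$ we have $\MA(h_k^t+h_\Omega)\ge\mu_{R_k}\ge\MA(h_k)$, and on $\partial\Omega$ we have $h_k^t+h_\Omega\le h_k+\eps$. Comparison and Lemma~\ref{lem:small} yield
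\[
 h_k^t-h_k\le\eps-h_\Omega\le\eps+C_{\eps,r}(t^2+R_k^{-2})^{1/(2n)}\qquad\text{in }B'.
\]
Thus~\eqref{eq:AA} holds, and a subsequence converges to a continuous psh function $h$ with
\begin{equation}\label{eq:half}
 h\ge q,\qquad \MA(h)(B)\le\tfrac12|B|.
\end{equation}

It remains to see that~\eqref{eq:half} implies~\eqref{eq:gain}. By scaling, take $B=B_1$. If no $c$ worked, there would be continuous psh functions $g_j$ satisfying~\eqref{eq:half} with $g_j\to q$ in $L^1(B_1)$. Since $0\le g_j-q\le(g_j-q)^t+t^2$ on $B_{1-t}$, the convergence would be locally uniform. Then $\liminf\MA(g_j)(B_1)\ge\MA(q)(B_1)=|B_1|$, contradicting~\eqref{eq:half}.
\end{proof}

\section{A global comparison principle and blow-down limits}\label{sec:blowdown}

In the following lemma, a density condition takes the place of boundary values.

\begin{lemma}\label{lem:density}
There is $\delta_0>0$, depending only on $n$, $\mu$, and $m$, with the following property. Let $R\in[1,\infty]$, and let $a,v\in\PP(\C^n)$ be bounded above by a multiple of $\rho$, with $\MA(a)=\mu_R$ and $a\ge m\rho$. Suppose that $0<\delta\le\delta_0$ and
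\begin{equation}\label{eq:density}
 \mu_R(\{v>a\}\cap B_r)\le(\delta r)^{2n}\qquad\text{for all }r\ge1.
\end{equation}
Then $v\le(1+\delta/\delta_0)a$. If in addition $\MA(v)\ge\mu_R$, then $v\le a$.
\end{lemma}

\begin{proof}
Put $W=a-m\rho/2$, which is comparable to $\rho$, and let
\[
 \kappa=\sup_{\C^n}\frac{v-a}{W}<\infty.
\]
We may assume $\kappa>0$. Set $\lambda=\kappa$ if $\MA(v)\ge\mu_R$, and $\lambda=1+\kappa$ otherwise.

Fix $x\in\C^n$, and let $\ell(z)=m\rho(z)-m|z-x|^2$ be the affine function tangent to $m\rho$ at $x$. Then $\ell\le a$, and
\[
 B:=\{\ell>m\rho/2\}=B_r(2x),\qquad r^2=1+2|x|^2\le2\rho(x).
\]
Note that $x\in B\subset B_{3r}$. Let $E=B\cap\{v>a\}$. By Lemma~\ref{lem:small} and~\eqref{eq:density},
\[
 -C_1\delta\rho(x)\le h_E\le0,\qquad C_1=C_1(n,\mu).
\]
We claim that
\begin{equation}\label{eq:barrier}
 v+\kappa\ell+\lambda h_E\le(1+\kappa)a\qquad\text{on }\overline B.
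\end{equation}
On $B\setminus E$ this holds because $v\le a$ and $\ell\le a$. On $\partial B$ it holds because $v-a\le\kappa W=\kappa(a-\ell)$ there. In the open set $E$, fact~\ref{F2} and the choice of $\lambda$ show that the left side has Monge--Amp\`ere measure at least $(1+\kappa)^n\mu_R$. Comparison on $E$ proves the claim.

Evaluating~\eqref{eq:barrier} at $x$ gives
\[
 (v-a)(x)\le\kappa W(x)-\bigl(\kappa m/2-C_1\lambda\delta\bigr)\rho(x).
\]
Since $x$ is arbitrary and $\inf\rho/W>0$, the definition of $\kappa$ forces $\kappa m/2\le C_1\lambda\delta$. With $\delta_0=m/(4C_1)$, this reads $\kappa\le\lambda\delta/(2\delta_0)\le\lambda/2$. For $\lambda=\kappa$ this is impossible, which proves the second assertion. For $\lambda=1+\kappa$ it gives $\kappa\le1$ and then $\kappa\le\delta/\delta_0$, which proves the first.
\end{proof}

\begin{proposition}\label{prop:blowdown}
Every sequence $R_k\to\infty$ has a subsequence along which $u_{R_k}$ converges locally uniformly to a homogeneous real quadratic polynomial $Q$ satisfying~\eqref{eq:Q} and $mI\le\Hess Q\le MI$.
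\end{proposition}

\begin{proof}
For $R\ge1$, the function $a=u_R+m+C_0$ satisfies $m\rho\le a\le C\rho$, with $C$ independent of $R$. Lemma~\ref{lem:average}, applied on $B_{4r}$ with $\tau=1/4$, gives
\[
 \int_{B_r}(a^t-a)\,d\mu_R\le C_2(t^2+R^{-2})r^{2n}\qquad(0<t\le1\le r).
\]
By Chebyshev's inequality, \eqref{eq:density} holds for
\begin{equation}\label{eq:v}
 v=a^t-C_2\delta^{-2n}(t^2+R^{-2}).
\end{equation}
The first assertion of Lemma~\ref{lem:density} shows that, for every $0<\delta\le\delta_0$,
\[
 u_R^t-u_R\le C_2\delta^{-2n}(t^2+R^{-2})+C\delta\rho.
\]
This implies~\eqref{eq:AA}. So a subsequence converges locally uniformly to some $U\in\PP(\C^n)$, with $\MA(U)=dV$ and $m|z|^2\le U\le M|z|^2$.

Now repeat the argument with $a=U+m+C_0$, $R=\infty$, and $\delta=\delta_0$. The average $a^t$ is a locally uniform limit of convex combinations of translates of $a$. By~\ref{F2}, the function~\eqref{eq:v} therefore satisfies $\MA(v)\ge dV$, and the second assertion of Lemma~\ref{lem:density} gives $U^t-U\le Ct^2$. Dividing by $t^2$ and letting $t\to0$, we obtain $\Delta U\le C$ in the sense of distributions. By~\ref{F5}, $U$ is a quadratic polynomial $Q$. The bounds $m|z|^2\le Q\le M|z|^2$ make it homogeneous. They also hold for its Hermitian part $\frac12(Q(z)+Q(iz))$, so $mI\le\Hess Q\le MI$.
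\end{proof}

\section{Harmonic approximation and proof of the main theorem}\label{sec:rigidity}

The point of the next proposition is that no relation is assumed between the numbers $t_k$, the scales $R_k$, and the speed of convergence to $Q$.

\begin{proposition}\label{prop:harmonic}
Let $D\subset\C^n$ be a bounded domain, and let $Q$ be a real quadratic polynomial with $\Hess Q>0$ and $\det\Hess Q=1$. Let $R_k\to\infty$, and let $a_k,b_k\in\PP(D)$ converge uniformly to $Q$, with $\MA(a_k)=\MA(b_k)=\mu_{R_k}$. Suppose that $t_k>0$ and that
\[
 f_k=\frac{b_k-a_k}{t_k}
\]
is uniformly bounded. Then a subsequence of $f_k$ converges locally uniformly in $D$ to a smooth solution $H$ of $\tr\bigl((\Hess Q)^{-1}\Hess H\bigr)=0$.
\end{proposition}

\begin{proof}
Subtract a pluriharmonic polynomial from $a_k$, $b_k$, and $Q$, and make a complex linear change of variables of determinant one. The new measure is again periodic, has mean one, and satisfies~\eqref{H}. So we may assume $Q=|z|^2$.

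Pass to a subsequence along which the graphs of $f_k$ over $\overline D$ converge in the Hausdorff distance to a compact set. Let $f^*(z)$ and $f_*(z)$ be the largest and the smallest height of this set above $z$. Then $f^*$ and $-f_*$ are upper semicontinuous. Whenever $z_k\to z$, all limit points of $f_k(z_k)$ lie in $[f_*(z),f^*(z)]$, and each endpoint is the limit for a suitable choice of $z_k$. Passing to further subsequences does not change $f^*$ or $f_*$. It suffices to prove that $f^*$ and $-f_*$ are subharmonic and that $f^*=f_*$ in $D$.

\smallskip
\noindent\emph{Step 1: a maximum principle.}
Let $\Omega\subset D$ be open, let $\lambda>0$, and let $g\in\PP(\Omega)$ satisfy $\MA(g)\ge\mu_{R_k}$. By~\ref{F2},
\[
 \MA(b_k+\lambda t_kg)\ge(1+\lambda t_k)^n\mu_{R_k}=\MA\bigl((1+\lambda t_k)a_k\bigr).
\]
The difference of these two potentials is $t_k[f_k+\lambda(g-a_k)]$, and by comparison it attains its maximum on $\partial\Omega$. The same holds with $a_k$ and $b_k$ interchanged. Hence, for either sign,
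\begin{equation}\label{eq:mp}
 \max_{\overline\Omega}\bigl[\pm f_k+\lambda(g-Q)\bigr]
 \le\max_{\partial\Omega}\bigl[\pm f_k+\lambda(g-Q)\bigr]+2\lambda\eps_k,
\end{equation}
where $\eps_k=\sup_D\max\{|a_k-Q|,|b_k-Q|\}\to0$. From now on the equation enters only through~\eqref{eq:mp}. Since $\lambda$ is arbitrary, this property is preserved when $f_k$ is replaced by $\alpha f_k+\beta$ with constants $\alpha\ne0$ and $\beta$.

\smallskip
\noindent\emph{Step 2: $f^*$ and $-f_*$ are subharmonic.}
Let $p$ be a quadratic polynomial with $\Delta p<0$. For a large fixed $\lambda$, the polynomial $P=Q-p/\lambda$ satisfies
\[
 \Hess P>0,\qquad \det\Hess P=1-\frac{\Delta p}{4\lambda}+O(\lambda^{-2})>1.
\]
We may therefore take $g=\Psi_{P,R_k}$ in~\eqref{eq:mp}, and then $\lambda(g-Q)\to-p$ uniformly. In the limit, $\sup_\Omega(f^*-p)\le\max_{\partial\Omega}(f^*-p)$ for every ball $\Omega\Subset D$. So $f^*-p$ has no strict local maximum. Thus $f^*$ is a viscosity subsolution of Laplace's equation, that is, a subharmonic function. The same argument applies to $-f_*$.

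\smallskip
\noindent\emph{Step 3: $f^*=f_*$.}
Suppose that $f^*(x)>f_*(x)$ at some $x\in D$. We may normalize $f_k$ so that $f^*(x)=1$ and $f_*(x)=-1$. Let $c$ be the constant of Lemma~\ref{lem:gain}. By semicontinuity, there is a ball $B=B_r(x)\Subset D$ such that $|f_k|\le1+c/2$ on $\overline B$ for large $k$. One of the disjoint open sets $B\cap\{f_k>0\}$ and $B\cap\{f_k<0\}$ carries at most half of $\mu_{R_k}(B)$. After passing to a subsequence and possibly changing the sign of $f_k$, we may assume that it is always
\[
 E_k=B\cap\{f_k>0\}.
\]
Let $q$, $h_k$, and $h$ be as in Lemma~\ref{lem:gain}, and consider
\[
 F_k=f_k+r^{-2}(h_k-q).
\]
On $\partial B$ we have $F_k=f_k\le1+c/2$. On $B\setminus E_k$ we have $F_k\le1$, because $f_k\le0$, $h_k\le0$, and $-q\le r^2$. Since $Q-q$ is affine, \eqref{eq:mp} applies with $\Omega=E_k$, $g=h_k+Q-q$, and $\lambda=r^{-2}$. It follows that $F_k\le1+c/2+2r^{-2}\eps_k$ on all of $B$. Letting $k\to\infty$, we get
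\[
 f^*+r^{-2}(h-q)\le1+c/2\qquad\text{in }B.
\]
By Step~2, the mean of $f^*$ over $B$ is at least $f^*(x)=1$. By~\eqref{eq:gain}, the mean of the second term is at least $c$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:affine}
Let $v\in\PP(\C^n)$ satisfy $\MA(v)=\mu$, and put $f=v-u$. If
\begin{equation}\label{eq:f}
 \sup_{B_R}|f|=o(R^2),\qquad \frac1{|B_R|}\int_{B_R}|f|\,dV=O(R)\qquad(R\to\infty),
\end{equation}
then $f$ is affine.
\end{proposition}

\begin{proof}
Let $N(R)=\min_\ell\sup_{B_R}|f-\ell|$, where $\ell$ ranges over affine functions. Then $N$ is nondecreasing and $N(R)=o(R^2)$. Suppose that $f$ is not affine, so that $N(R)>0$ for large $R$.

Take any sequence $R_k\to\infty$, with minimizers $\ell_k$, and set
\[
 a_k=u_{R_k},\qquad b_k=R_k^{-2}(v-\ell_k)(R_k\,\cdot),\qquad t_k=R_k^{-2}N(R_k).
\]
Then $|b_k-a_k|\le t_k\to0$ on $B_1$. By Propositions~\ref{prop:blowdown} and~\ref{prop:harmonic}, along a subsequence
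\[
 f_k=\frac{(f-\ell_k)(R_k\,\cdot)}{N(R_k)}\longrightarrow H
 \qquad\text{locally uniformly in }B_1.
\]
Here $|H|\le1$, and $H$ solves a constant-coefficient elliptic equation with ellipticity ratio at most $M/m$. We use this twice.

First, for $\theta\le1/2$, the function $H$ is within $C\theta^2$ of an affine function on $B_\theta$, where $C=C(n,M/m)$. Fix $\theta$ with $C\theta<1/2$. Since the sequence $R_k$ was arbitrary,
\[
 \frac{N(\theta R)}{\theta R}\le\frac12\,\frac{N(R)}{R}\qquad\text{for all large }R.
\]
As $N$ is nondecreasing and eventually positive, it follows that $N(R)/R\to\infty$.

Second, by~\eqref{eq:f}, the distance in $L^1(B_1)$ from $f_k$ to the affine functions is $O(R_k/N(R_k))$, which we now know tends to zero. So every limit $H$ is affine, and hence $N(R/2)/N(R)\to0$ as $R\to\infty$. In particular, $N(2R)\ge8N(R)>0$ for all large $R$. This contradicts $N(R)=o(R^2)$.
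\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
Let $e\in\Gamma$. The translate $v=u(\cdot+e)$ satisfies $\MA(v)=\mu$, and $f=v-u$ satisfies
\[
 R^{-2}f(Rz)=u_R(z+e/R)-u_R(z).
\]
By Proposition~\ref{prop:blowdown}, the right side tends to zero uniformly on $B_1$. Its norm in $L^1(B_1)$ is $O(1/R)$, because subharmonic functions that are uniformly bounded on $B_3$ have gradients bounded in $L^1(B_2)$. Thus~\eqref{eq:f} holds, and $u(\cdot+e)-u$ is affine.

Let $e_1,\dots,e_{2n}$ be a basis of $\Gamma$. The linear part of $u(\cdot+e_i)-u$ takes at $e_j$ the value
\[
 \beta_{ij}=u(e_i+e_j)-u(e_i)-u(e_j)+u(0)=\beta_{ji}.
\]
Let $Q$ be the homogeneous quadratic polynomial with $D^2Q(e_i,e_j)=\beta_{ij}$. Translation by $e_i$ then changes $u-Q$ by a constant. So there is an affine function $\ell$ such that $\phi=u-Q-\ell$ is periodic with mean zero. Since $\phi$ is continuous, it is bounded. Hence $u_R\to Q$, and Proposition~\ref{prop:blowdown} gives~\eqref{eq:Q}.

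To see that $\phi$ is H\"older continuous, apply Proposition~\ref{prop:affine} to $v=Q+\ell+\phi_Q$, with $\phi_Q$ from~\ref{F3}. The difference $v-u=\phi_Q-\phi$ is bounded, so it is affine and therefore constant. Finally, the periodic parts of two decompositions differ by a periodic polynomial of mean zero, which must vanish. This proves uniqueness.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AL}
M.~Avellaneda and F.-H.~Lin,
Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{309} (1989), 245--250.

\bibitem{AL2}
M.~Avellaneda and F.-H.~Lin,
Compactness methods in the theory of homogenization II: equations in non-divergence form,
\emph{Comm. Pure Appl. Math.} \textbf{42} (1989), 139--172.

\bibitem{BP}
G.~Barles and B.~Perthame,
Exit time problems in optimal control and vanishing viscosity method,
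\emph{SIAM J. Control Optim.} \textbf{26} (1988), 1133--1148.

\bibitem{BT76}
E.~Bedford and B.~A.~Taylor,
The Dirichlet problem for a complex Monge--Amp\`ere equation,
\emph{Invent. Math.} \textbf{37} (1976), 1--44.

\bibitem{BT}
E.~Bedford and B.~A.~Taylor,
A new capacity for plurisubharmonic functions,
\emph{Acta Math.} \textbf{149} (1982), 1--40.

\bibitem{BD}
Z.~B{\l}ocki and S.~Dinew,
A local regularity of the complex Monge--Amp\`ere equation,
\emph{Math. Ann.} \textbf{351} (2011), 411--416.

\bibitem{CL}
L.~A.~Caffarelli and Y.~Y.~Li,
A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data,
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} \textbf{21} (2004), 97--120.

\bibitem{Calabi}
E.~Calabi,
Improper affine hyperspheres of convex type and a generalization of a theorem by K.~J\"orgens,
\emph{Michigan Math. J.} \textbf{5} (1958), 105--126.

\bibitem{ChuLiu}
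J.~Chu and Y.~Liu,
Quadratic growth rigidity for the complex Monge--Amp\`ere equation,
preprint, 2026, arXiv:2610.26016.

\bibitem{DDGHKZ}
J.-P.~Demailly, S.~Dinew, V.~Guedj, P.~H.~Hiep, S.~Ko{\l}odziej, and A.~Zeriahi,
H\"older continuous solutions to Monge--Amp\`ere equations,
\emph{J. Eur. Math. Soc.} \textbf{16} (2014), 619--647.

\bibitem{Dinew}
S.~Dinew,
An inequality for mixed Monge--Amp\`ere measures,
\emph{Math. Z.} \textbf{262} (2009), 1--15.

\bibitem{Evans}
L.~C.~Evans,
The perturbed test function method for viscosity solutions of nonlinear PDE,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{111} (1989), 359--375.

\bibitem{GKZ}
V.~Guedj, S.~Ko{\l}odziej, and A.~Zeriahi,
H\"older continuous solutions to Monge--Amp\`ere equations,
\emph{Bull. Lond. Math. Soc.} \textbf{40} (2008), 1070--1080.

\bibitem{GPT}
B.~Guo, D.~H.~Phong, and F.~Tong,
On $L^\infty$ estimates for complex Monge--Amp\`ere equations,
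\emph{Ann. of Math. (2)} \textbf{198} (2023), 393--418.

\bibitem{HuSheng}
J.~Hu and L.~Sheng,
Interior $C^2$ estimates and a Liouville theorem for the complex Monge--Amp\`ere equation under a quadratic lower bound,
preprint, 2026, arXiv:2610.28375.

\bibitem{HT}
J.~Hu and X.~Tu,
A Liouville theorem for plurisubharmonic functions with periodic complex Monge--Amp\`ere measure,
preprint, 2026, arXiv:2610.40004.

\bibitem{JLT}
T.~Jin, Y.~Y.~Li, H.~V.~Tran, and X.~Tu,
A Liouville theorem for convex functions with periodic Monge--Amp\`ere measure,
preprint, arXiv:2511.15021.

\bibitem{Jorgens}
K.~J\"orgens,
\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$,
\emph{Math. Ann.} \textbf{127} (1954), 130--134.

\bibitem{Kol}
S.~Ko{\l}odziej,
The complex Monge--Amp\`ere equation,
\emph{Acta Math.} \textbf{180} (1998), 69--117.

\bibitem{LiSheng}
A.-M.~Li and L.~Sheng,
A Liouville theorem on the PDE $\det(f_{i\bar j})=1$,
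\emph{Math. Z.} \textbf{297} (2021), 1623--1632.

\bibitem{MS}
J.~Moser and M.~Struwe,
On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus,
\emph{Bol. Soc. Brasil. Mat. (N.S.)} \textbf{23} (1992), 1--20.

\bibitem{Nguyen}
N.~C.~Nguyen,
On the H\"older continuous subsolution problem for the complex Monge--Amp\`ere equation, II,
\emph{Anal. PDE} \textbf{13} (2020), 435--453.

\bibitem{Pogorelov}
A.~V.~Pogorelov,
On the improper convex affine hyperspheres,
\emph{Geom. Dedicata} \textbf{1} (1972), 33--46.

\bibitem{RS}
D.~Riebesehl and F.~Schulz,
A priori estimates and a Liouville theorem for complex Monge--Amp\`ere equations,
\emph{Math. Z.} \textbf{186} (1984), 57--66.

\bibitem{Wang2012}
Y.~Wang,
On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations,
\emph{Math. Res. Lett.} \textbf{19} (2012), 939--946; arXiv:1111.0902.

\bibitem{Wang2013}
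Y.~Wang,
A Liouville theorem for the complex Monge--Amp\`ere equation,
preprint, 2013, arXiv:1303.2403.

\end{thebibliography}
\end{document}
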